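\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}

\title{The Sharp Constant in Multi-Paving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ravichandran and Srivastava proved that any $k$ zero diagonal Hermitian contractions have a common paving into at most $18k\epsilon^{-2}$ blocks on which all eigenvalues are below $\epsilon$. We show that the best constant in this theorem tends to $1$ as $k$ grows: $(1+320k^{-1/12})k\epsilon^{-2}$ blocks suffice for every $k$ and $\epsilon$, even when both ends of the spectrum are to be controlled. For each fixed $\epsilon$, we show that the number of blocks needed in the worst case is $k\lfloor\epsilon^{-2}\rfloor+O_\epsilon(k^{3/4})$. We also obtain the sharp leading constants for non-Hermitian matrices, for block matrices and for joint restricted invertibility.
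\end{abstract}

\section{Introduction}

The paving theorem, conjectured by Anderson \cite{And} and proved by Marcus, Spielman and Srivastava \cite{MSS}, says that the index set of a zero diagonal contraction can be split into a bounded number of blocks, each carrying a submatrix of small norm. Multi-paving asks for one partition that serves several matrices. For $0<\epsilon\le1$, let $N(k,\epsilon)$ be the least $r$ such that, for every $n$, any $k$ zero diagonal Hermitian contractions $A^{(1)},\ldots,A^{(k)}\in M_n(\mathbb C)$ admit a partition $X_1\amalg\cdots\amalg X_r=[n]$ with
\[
\|P_{X_i}A^{(j)}P_{X_i}\|<\epsilon,\qquad i\in[r],\ j\in[k].
\]
Here $P_X$ is the diagonal projection onto $X$. Define $N^+(k,\epsilon)$ in the same way with $\lambda_{\max}$ in place of the norm, so that $N^+(k,\epsilon)\le N(k,\epsilon)\le N^+(2k,\epsilon)$.

Ravichandran and Srivastava \cite{RS} proved that $N^+(k,\epsilon)\le18k\epsilon^{-2}$. Combining examples from \cite{CEKP} and \cite{PV}, they also showed that the order $k\epsilon^{-2}$ is necessary. We determine the leading constant.

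\begin{theorem}\label{thm:main}
For every $k\ge1$ and $0<\epsilon\le1$,
\[
N(k,\epsilon)\le\bigl(1+320\,k^{-1/12}\bigr)\,k\epsilon^{-2}.
\]
\end{theorem}

When $\epsilon$ is fixed we can say more, and the answer is a step function of $\epsilon$.

\begin{theorem}\label{thm:fixed}
For every $0<\epsilon\le1$ there is a constant $C_\epsilon$ such that, for all $k\ge4$,
\[
(k-3)\lfloor\epsilon^{-2}\rfloor\le N^+(k,\epsilon)\le N(k,\epsilon)\le k\lfloor\epsilon^{-2}\rfloor+C_\epsilon k^{3/4}.
\]
\end{theorem}

Thus the best constant that can replace $18$ for $k$ matrices tends to $1$ as $k\to\infty$, and two-sided paving asymptotically costs no more than one-sided paving. The lower bound uses only the fact that two indices joined by an entry of modulus at least $\epsilon$ must lie in different blocks. So for many matrices, this is the only obstruction that affects the leading term. We have not optimized the error terms, which are small only for very large $k$.

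Without the Hermitian assumption the answer doubles.

\begin{corollary}\label{cor:general}
Any $k$ zero diagonal complex contractions have a common paving with all norms below $\epsilon$ into at most $(1+320k^{-1/12})\,2k\epsilon^{-2}$ blocks. For fixed $\epsilon$, the number of blocks needed in the worst case is $2k\lfloor\epsilon^{-2}\rfloor+O_\epsilon(k^{3/4})$.
\end{corollary}

Several papers have revisited \cite{RS}. Bownik \cite{Bow} derived a multi-paving theorem from a block diagonal extension of \cite{MSS}. Xu, Xu and Zhu \cite{XXZ} proved a counterpart for positive contractions, refining the higher rank theorems of Cohen \cite{Coh} and Br\"and\'en \cite{Bra}. Lin and Zhou \cite{LZ} sharpened the comparison in \cite{RS} between spectra and roots of mixed determinantal polynomials. In a different direction, Kathuria \cite{Kat} proved a higher rank signing theorem with logarithmic dependence on the rank. We do not use these results, and we know of no earlier multi-paving bound with the sharp leading constant.

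\subsubsection*{Restricted Invertibility}
It is shown in \cite{RS} that $k$ zero diagonal Hermitian contractions in $M_n(\mathbb C)$ have a common principal submatrix of size $n\epsilon^2/6k$ with all eigenvalues below $\epsilon$. The largest block in Theorem~\ref{thm:main} gives size at least
\[
\frac{n\epsilon^2}{(1+320k^{-1/12})\,k},
\]
with a two-sided bound. Direct sums of the example in Section~\ref{sec:tight} show that one cannot always exceed $n/((k-3)\lfloor\epsilon^{-2}\rfloor)$. The sharp leading constant is therefore $1$ here as well.

\subsubsection*{Techniques and Organization}
The proof in \cite{RS} bounds the largest root of an expected mixed determinantal polynomial and multiplies the result by $k$. That route cannot reach the constant $1$. For odd $k$, take the adjacency matrices of $k$ perfect matchings that decompose the complete graph on $k+1$ vertices. The expected polynomial is then a rescaled Hermite polynomial with largest root $(2+o(1))/\sqrt{rk}$. The argument thus asks for $(4+o(1))k\epsilon^{-2}$ blocks, although $k+1$ suffice.

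We instead view a paving as a coloring, and imitate the greedy coloring of a graph of maximum degree $\Delta$ with $\Delta+1$ colors. There are three ingredients.
\begin{enumerate}
\item[(I)] The indices are split into about $k^{1/4}$ rounds, so that interactions within a round are weak (Section~\ref{sec:split}).
\item[(II)] An index may receive a color only if its row, restricted to that color class, is short and nearly orthogonal to the rows and coordinates already in use there. The length condition excludes about $k\epsilon^{-2}$ colors, and the orthogonality condition excludes far fewer (Section~\ref{sec:paving}).
\item[(III)] Each round is colored from the resulting lists by a stable polynomial argument, which also protects the lists of later rounds (Section~\ref{sec:lists}). Its losses affect only the error term.
\end{enumerate}
Step (III) is a variant of the barrier argument of \cite{MSS}. It works directly with principal submatrices, as in \cite{LR,RS}, and uses the multi-affine part operator of Borcea and Br\"and\'en \cite{BB}. Step (I) is a weighted local lemma in the spirit of Scott and Sokal \cite{SS}, proved by the counting method of Rosenfeld \cite{Ros} and Wanless and Wood \cite{WW}.

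\section{Preliminaries}

\subsubsection*{Block Matrices and Colorings}
A block matrix $H=(H_{uv})_{u,v\in V}$ acts on a direct sum of finite dimensional Hilbert spaces indexed by a finite set $V$. It has \emph{zero diagonal} if $H_{vv}=0$ for all $v$. We write $H(S,T)$ for the submatrix with block rows in $S$ and block columns in $T$, and put $H(S)=H(S,S)$. A direct sum of block matrices indexed by $V$ is again regarded as indexed by $V$. A paving into $r$ blocks is the same as a coloring $\sigma:V\to[r]$.

Let $\off(M)$ be $M$ with its diagonal blocks replaced by zero. If $M\succeq0$ then $\|\off(M)\|\le\|M\|$, since $M$ and its block diagonal part both lie between $0$ and $\|M\|I$. We write $\|\cdot\|_F$ for the Frobenius norm. If $\|H\|^2\le m$, then for every matrix $Z$ of compatible size,
\begin{equation}\label{eq:basic}
\|H(S,T)Z\|_F^2\le m\|Z\|_F^2 .
\end{equation}

\subsubsection*{Stability and Barrier Functions}
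A real polynomial $g$ is \emph{real stable} if it has no zeros in the open upper half-space, where all variables have positive imaginary part. By Hurwitz's theorem, setting variables to real values gives a real stable polynomial or zero. Likewise, $s\mapsto g(x+se)$ is real-rooted or zero when $x$ is real and $e\ge0$ coordinatewise (see \cite[Lemma 2.4]{Wag}).

The \emph{barrier functions} of $g$ are $\varphi_i=-\partial_ig/g$. Factoring $g$ in its $i$th variable shows that $\im\varphi_i\ge0$ on the open upper half-space. By continuity, this also holds at boundary points where $g\ne0$. The next lemma is a form of the monotonicity and convexity property used in \cite{MSS}.

\begin{lemma}\label{lem:pick}
Let $g$ be real stable, let $x$ be real with $g(x)\ne0$, and let $e\ge0$. Then $s\mapsto\varphi_i(x+se)$ has nonnegative derivative wherever $g(x+se)\neq0$. It is convex to the left of all zeros of $s\mapsto g(x+se)$.
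\end{lemma}
\begin{proof}
This real rational function has nonnegative imaginary part when $\im s>0$. It therefore has the form $\alpha+\beta s+\sum_l c_l/(s_l-s)$ with $\beta,c_l\ge0$, where the $s_l$ are zeros of $g(x+se)$.
\end{proof}

Call a point $x\ge0$ \emph{safe} for $g$ if $g>0$ on the box $\prod_i[0,x_i]$. On that box, each $\varphi_i$ is nondecreasing in every coordinate.

\begin{lemma}\label{lem:positive}
Let $g$ be real stable and let $x$ be safe. Suppose that $e\ge0$ and $g(se)=1$ for all real $s$. Then
\[
g(x+se)=g(x)\prod_l(1-\rho_ls),\qquad \rho_l>0,\qquad \sum_l\rho_l=\sum_ie_i\varphi_i(x).
\]
\end{lemma}
\begin{proof}
The polynomial is real-rooted and positive at $s=0$, so it suffices to exclude a zero $s_0<0$. Put $f(s,\tau)=g(\tau x+se)$, so that $f(s,0)=1$. Let $\tau_0\in(0,1]$ be minimal such that $f$ vanishes somewhere on $[s_0,0]\times\{\tau_0\}$. On $[s_0,0]\times[0,\tau_0)$ we have $f>0$, and $-\partial_\tau\log f=\sum_ix_i\varphi_i$ is nondecreasing in $s$ by Lemma~\ref{lem:pick}. Integrating in $\tau$ gives $f(s,\tau)\ge f(0,\tau)$ there. Hence $f(s,\tau_0)\ge f(0,\tau_0)>0$ for all $s\in[s_0,0]$, a contradiction.
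\end{proof}

\section{Paving from Lists}\label{sec:lists}

Throughout this section $U$ is a finite set, and $p=(p_{u,c})_{u\in U,c\in[r]}$ is a nonnegative array with $\sum_cp_{u,c}=1$ for each $u$. A coloring $\sigma$ is \emph{supported on $p$} if $p_{u,\sigma(u)}>0$ for all $u$. Let $\one_\sigma$ be the array with entry $1$ at each $(u,\sigma(u))$ and $0$ elsewhere, and let $\one$ be the all ones vector.

\begin{proposition}\label{prop:round}
Let $g(y,z)$ be real stable in the variables $y_{u,c}$ and in further variables $z_i$. Assume that $g(y,0)=1$ whenever all nonzero entries of $y$ have the same first index. Suppose that $(2p,\one)$ is safe and that
\begin{equation}\label{eq:barrier}
\sum_cp_{u,c}\,\varphi_{u,c}(2p,\one)\le\tfrac12,\qquad u\in U.
\end{equation}
Then $(\one_\sigma,\one)$ is safe for some coloring $\sigma$ supported on $p$.
\end{proposition}
\begin{proof}
We induct on $|U|$, the empty case being trivial. Fix $v\in U$. Write points as $(y_v,x)$, where $y_v=(y_{v,c})_c$, and write $(2p,\one)=(2p_v,x_0)$. Define
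\[
g_0(x)=g(0,x),\qquad A_c(x)=\varphi_{v,c}(0,x),\qquad A=\sum_cp_{v,c}A_c,
\]
and, with a new variable $z_0$,
\[
h(x,z_0)=g_0(x)\bigl(1-z_0A(x)\bigr).
\]
This is a real polynomial. For $x$ in the open upper half-space we have $g_0(x)\ne0$ and $\im A(x)\ge0$. Since $\im(1/z_0)<0$ when $\im z_0>0$, it follows that $h$ is real stable.

We check the hypotheses for $h$ and $U\setminus\{v\}$, counting $z_0$ among the $z$ variables. The normalization is inherited from $g$. By monotonicity and \eqref{eq:barrier}, $A\le1/2$ on the box below $x_0$, so $(x_0,1)$ is safe for $h$. For $u\ne v$, put $f(s)=\varphi_{u,c}(sp_v,x_0)$. The zeros of $s\mapsto g(sp_v,x_0)$ are positive by Lemma~\ref{lem:positive}, and none lies in $[0,2]$. So $f$ is nondecreasing and convex on $[0,2]$. Equality of mixed partial derivatives gives $f'(0)=\partial_{u,c}A(x_0)$. Hence
\[
-\partial_{u,c}\log h(x_0,1)=f(0)+\frac{f'(0)}{1-A(x_0)}\le f(0)+2f'(0)\le f(2)=\varphi_{u,c}(2p,\one),
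\]
and \eqref{eq:barrier} holds for $h$.

By induction there is a coloring $\sigma$ of $U\setminus\{v\}$, supported on $p$, such that $(x_1,1)$ is safe for $h$, where $x_1=(\one_\sigma,\one)$. Then $x_1$ is safe for $g_0$ and $A(x_1)<1$. Choose $c$ with $p_{v,c}>0$ and $A_c(x_1)<1$. For $0\le x\le x_1$, Lemma~\ref{lem:positive} in the direction of the coordinate $y_{v,c}$ gives
\[
g(se_c,x)=g_0(x)\prod_l(1-\rho_ls),\qquad\rho_l>0,\qquad\sum_l\rho_l=A_c(x)\le A_c(x_1)<1.
\]
This is positive for $s\in[0,1]$, so we may set $\sigma(v)=c$.
\end{proof}

The resulting paving theorem allows lists, matrices that depend on the color, and linear side constraints.

\begin{theorem}\label{thm:lists}
Let $B_1,\ldots,B_r$ be zero diagonal Hermitian block matrices indexed by $U$, and let $\omega_i:U\times[r]\to[0,\infty)$ be finitely many functions. Suppose that all $p_{u,c}\le\bar p$, and that
\begin{enumerate}
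\item[(a)] $\bar p\,\|B_c\|\le1/4$ for every $c$;
\item[(b)] $\sum_c\sum_{u'}p_{u,c}\,p_{u',c}\|(B_c)_{u'u}\|_F^2\le1/32$ for every $u$;
\item[(c)] $\sum_{u,c}p_{u,c}\,\omega_i(u,c)\le1/4$ for every $i$, and $\sum_{i,c}p_{u,c}\,\omega_i(u,c)\le1/8$ for every $u$.
\end{enumerate}
Then there is a coloring $\sigma$ supported on $p$ such that $\|B_c(\sigma^{-1}(c))\|<1$ for every $c$ and $\sum_u\omega_i(u,\sigma(u))<1$ for every $i$.
\end{theorem}
\begin{proof}
Let $Y_c$ be the block diagonal matrix with blocks $y_{u,c}I$, and let $\ell_i(y)=\sum_{u,c}\omega_i(u,c)y_{u,c}$. Put
\[
g(y,z)=\prod_c\det(I-Y_cB_c)\det(I+Y_cB_c)\prod_i\bigl(1-z_i\ell_i(y)\bigr).
\]
The coefficients are real, because Hermitian matrices have real principal minors. On the open upper half-space, $Y_c^{-1}\mp B_c$ has negative definite imaginary part, while $\im\ell_i\ge0>\im(1/z_i)$. So $g$ is real stable. The normalization in Proposition~\ref{prop:round} holds because the $B_c$ have zero diagonal.

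On the box below $(2p,\one)$ we have $\|Y_c^{1/2}B_cY_c^{1/2}\|\le1/2$ and $\ell_i\le1/2$, so this point is safe. For $B=\pm B_c$ and $Y=Y_c$, we have at this point
\begin{align*}
-\partial_{u,c}\log\det(I-YB)&=\Tr\bigl[B+BY^{1/2}(I-Y^{1/2}BY^{1/2})^{-1}Y^{1/2}B\bigr]_{uu}\\
&\le2\Tr[BYB]_{uu}=4\sum_{u'}p_{u',c}\|B_{u'u}\|_F^2 .
\end{align*}
The $i$th remaining factor contributes at most $2\omega_i(u,c)$ to $\varphi_{u,c}$. Thus the left side of \eqref{eq:barrier} is at most $8/32+2/8=1/2$.

Take $\sigma$ from Proposition~\ref{prop:round}. No factor of $g$ vanishes on the segment from $0$ to $(\one_\sigma,\one)$, and this gives both conclusions.
\end{proof}

\section{Splitting into Rounds}\label{sec:split}

The next lemma controls any number of weighted pair counts at once. Pairs are always unordered and consist of distinct elements.

\begin{lemma}\label{lem:split}
Let $Q_i$ be finitely many nonnegative functions on the pairs of $V$. Suppose that each $Q_i$ has total sum at most $1$, and that $\sum_i\sum_{u'}Q_i(\{u,u'\})\le1$ for every $u$. Then for every integer $R\ge1$ there is a partition of $V$ into $R$ parts such that, for each $i$, the sum of $Q_i$ over the pairs lying in a common part is less than $4/R$.
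\end{lemma}
\begin{proof}
Let $\lambda=R/4$. For $U\subseteq V$ and $\tau:U\to[R]$, let $\Pi_i(\tau)$ be the sum of $Q_i$ over the pairs in $U$ on which $\tau$ is constant. For a set $I$ of indices, put
\[
Z(U,I)=\sum_{\tau:U\to[R]}\ \prod_{i\in I}\bigl(1-\lambda\Pi_i(\tau)\bigr)_+ .
\]
We prove by induction on $|U|+|I|$ that, for $u\in U$ and $i\in I$,
\begin{equation}\label{eq:Z}
Z(U,I)\ge\tfrac R2\,Z(U\setminus u,I),\qquad Z(U,I)\ge\tfrac12\,Z(U,I\setminus i).
\end{equation}
Since $Z(\emptyset,I)=1$, this shows that $Z(V,I)>0$, which proves the lemma.

For nonnegative $x_i,e_i$ we have $\prod_i(x_i-e_i)_+\ge\prod_ix_i-\sum_ie_i\prod_{j\ne i}x_j$. Apply this to each of the $R$ extensions of a map on $U\setminus u$, and sum over extensions and maps. Using the second inequality in \eqref{eq:Z} for $(U\setminus u,I)$, we get
\begin{align*}
Z(U,I)&\ge R\,Z(U\setminus u,I)-\lambda\sum_{i\in I}\sum_{u'}Q_i(\{u,u'\})\,Z(U\setminus u,I\setminus i)\\
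&\ge(R-2\lambda)\,Z(U\setminus u,I).
\end{align*}
This is the first inequality.

For the second, fix a pair $\{u,u'\}\subseteq U$. A map with $\tau(u)=\tau(u')$ is determined by its restriction to $U\setminus u$, and restriction does not decrease any factor. So these maps contribute at most $Z(U\setminus u,I\setminus i)\le(2/R)Z(U,I\setminus i)$ to $Z(U,I\setminus i)$. Bounding the $i$th factor below by $1-\lambda\Pi_i$ now gives $Z(U,I)\ge(1-2\lambda/R)Z(U,I\setminus i)$.
\end{proof}

\begin{corollary}\label{cor:split}
Let $H$ be a zero diagonal Hermitian block matrix with $\|H\|^2\le m$ and $\sum_u\|H_{uv}\|_F^2\le km$ for all $v$. Then $V$ has a partition $V_1,\ldots,V_R$ such that
\begin{align}
\sum_{u\in V_t}\|H_{uv}\|_F^2&\le16km/R,&& t\in[R],\ v\in V_t,\label{eq:inround}\\
\sum_t\sum_{\{w,w'\}\subseteq V_t}\|H_{wv}H_{vw'}\|_F^2&\le8km^2/R,&& v\in V.\label{eq:pairs}
\end{align}
\end{corollary}
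\begin{proof}
Apply Lemma~\ref{lem:split} with two functions for each $v$. The first equals $\|H_{uv}\|_F^2/(4km)$ on each pair $\{u,v\}$ and vanishes on other pairs. The second equals $\|H_{wv}H_{vw'}\|_F^2/(2km^2)$ on $\{w,w'\}$. By \eqref{eq:basic}, $\sum_{w'}\|H_{wv}H_{vw'}\|_F^2\le m\|H_{wv}\|_F^2$. Hence every function has total sum at most $1$, and each of the two families contributes at most $1/2$ at any given element.
\end{proof}

\section{Joint Paving}\label{sec:paving}

All our upper bounds follow from the next theorem, in which $k$ and $m$ are real parameters.

\begin{theorem}\label{thm:rounds}
Let $0<\delta\le1/10$, $m\ge1$ and $k\ge\delta^{-8}$, and put $b=k^{3/4}\delta^{-2}$. Let $H$ be a zero diagonal Hermitian block matrix with
\[
\|H\|^2\le m,\qquad\sum_u\|H_{uv}\|_F^2\le km\quad(v\in V).
\]
Put $\Delta=\max_v\#\{u:\|H_{uv}\|^2>1-\delta\}$. If $r$ is an integer with
\[
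r\ge\min\{km,\ \Delta+32bm^2\}+2bm,
\]
then $V$ has a partition into $r$ sets $S$, each satisfying $\|H(S)\|<1+32\delta$.
\end{theorem}

We first isolate the properties that keep the norm of a color class close to $1$. Let $S=N_1\amalg\cdots\amalg N_T$ be a subset of $V$ divided into layers. Let $L$ be obtained from $H(S)$ by keeping only the blocks whose row lies in a strictly later layer than their column. Let $\Lambda$ be the block diagonal part of $LL^*$, and set
\[
W=L^*L+\Lambda .
\]
Write $L_{<t}$, $\Lambda_{<t}$, $W_{<t}$ for the same matrices formed from $N_{<t}=N_1\cup\cdots\cup N_{t-1}$. Put $J_t=H(N_t,N_{<t})$, which is the nonzero part of the $t$th layer of rows of $L$.

\begin{lemma}\label{lem:layers}
Let $0<\delta\le1/10$. Suppose that $\|\Lambda\|\le1$, that $\|H(N_t)\|<24\delta$ and $\|\off(J_tJ_t^*)\|\le\delta^2$ for all $t$, and that $\sum_t\|J_tW_{<t}J_t^*\|\le51\delta^4$. Then $\|W\|\le3$ and $\|H(S)\|<1+32\delta$.
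\end{lemma}
\begin{proof}
We have
\[
LL^*=\Lambda+\bigoplus_t\off(J_tJ_t^*)+E+E^*,
\]
where $E$ is strictly lower triangular with respect to the layers and its $t$th layer of rows is $J_tL_{<t}^*$. Similarly, the $t$th layer of rows of $L\Lambda^{1/2}$ is $J_t\Lambda_{<t}^{1/2}$. Both $L_{<t}^*L_{<t}$ and $\Lambda_{<t}$ are at most $W_{<t}$. Summing squared norms over the layers gives
\[
\|E\|^2\le51\delta^4,\qquad\|L\Lambda L^*\|\le51\delta^4 .
\]
Hence $\|LL^*-\Lambda\|\le16\delta^2$ and $\|L\|^2\le1+16\delta^2$, so $\|W\|\le3$. Moreover,
\[
\|L^2\|^2=\|L(LL^*)L^*\|\le51\delta^4+16\delta^2(1+16\delta^2)\le25\delta^2 .
\]
Let $G$ be the block row $(L\ \ L^*)$. Then $GG^*=LL^*+L^*L$. The matrix $G^*G$ has diagonal blocks $L^*L$, $LL^*$ and off-diagonal blocks $(L^*)^2$, $L^2$. So $\|LL^*+L^*L\|\le\|L\|^2+\|L^2\|$, and
\[
\|L+L^*\|^2\le\|L\|^2+3\|L^2\|\le1+16\delta^2+15\delta\le(1+8\delta)^2 .
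\]
Finally, $H(S)=L+L^*+\bigoplus_tH(N_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Put
\[
q=k^{1/4},\qquad R=\lceil q\rceil,\qquad\kappa=\frac{25\delta^4}{q},\qquad\bar p=\frac1{bm}=\frac{\delta^2}{q^3m}.
\]
Then $q\ge\delta^{-2}\ge100$, so $R\le1.01q$ and $2\kappa R\le51\delta^4$. Take $V_1,\ldots,V_R$ from Corollary~\ref{cor:split}. We color $V_t$ in round $t$.

At the start of a round, let $S_c$ be the set of indices of color $c$, divided into layers according to their rounds. Let $L_c,\Lambda_c,W_c$ be the associated matrices. For uncolored $v$, put $a_{v,c}=H(S_c,\{v\})$ and
\[
\Phi_{v,c}=\Tr(a_{v,c}^*W_c\,a_{v,c})+\sum_{\substack{\{w,w'\}\subseteq S_c\\ \text{in different layers}}}\|H_{wv}H_{vw'}\|_F^2 .
\]
We maintain two properties at the start of round $t$.
\begin{enumerate}
\item[(P1)] Each $S_c$ satisfies the hypotheses of Lemma~\ref{lem:layers}, with each term of the sum in that lemma at most $2\kappa$.
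\item[(P2)] $\sum_c\Phi_{v,c}\le24(t-1)\delta^2qm$ for every uncolored $v$.
\end{enumerate}
Both hold for $t=1$. After round $R$, (P1) and Lemma~\ref{lem:layers} prove the theorem. So assume both properties at the start of round $t$, and let $U=V_t$. We then have
\begin{equation}\label{eq:state}
\|W_c\|\le3,\qquad\sum_c\Phi_{v,c}\le25\delta^2q^2m,\qquad\sum_c\|a_{v,c}\|_F^2\le km .
\end{equation}

\medskip\noindent\emph{The lists.}
Call a color $c$ \emph{admissible} for $u\in U$ if $\|a_{u,c}\|\le1$ and $\Phi_{u,c}\le\kappa$. By \eqref{eq:state}, at most $25\delta^2q^2m/\kappa=bm$ colors have $\Phi_{u,c}>\kappa$. Also by \eqref{eq:state}, at most $km$ of the other colors have $\|a_{u,c}\|>1$.

We bound this last number in a second way. Discard the at most $\Delta$ colors whose class contains some $w$ with $\|H_{wu}\|^2>1-\delta$. Consider a remaining color with $\|a_{u,c}\|>1$ and $\Phi_{u,c}\le\kappa$. The matrix $a_{u,c}a_{u,c}^*$ has blocks $H_{wu}H_{uw'}$, and its diagonal blocks have norm at most $1-\delta$. Its off-diagonal part therefore has norm greater than $\delta$, so
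\[
\sum_{\{w,w'\}\subseteq S_c}\|H_{wu}H_{uw'}\|_F^2>\delta^2/2 .
\]
Pairs in different layers contribute at most $\kappa\le\delta^2/4$. Thus pairs in a common layer contribute more than $\delta^2/4$. By \eqref{eq:pairs}, this happens for at most $32km^2/(R\delta^2)\le32bm^2$ colors.

By the hypothesis on $r$, each $u\in U$ has at least $bm$ admissible colors. Let $(p_{u,c})_c$ be the uniform distribution on them, so that $p_{u,c}\le\bar p$.

\medskip\noindent\emph{The matrices.}
Put $K_c=H(U,S_c)$, whose $u$th block row is $a_{u,c}^*$. We will apply Theorem~\ref{thm:lists} to
\[
B_c=\frac{H(U)}{24\delta}\ \oplus\ \frac{\off(K_cK_c^*)}{\delta^2}\ \oplus\ \frac{\off(K_cW_cK_c^*)}{\kappa}.
\]
The numerators have norms at most $\sqrt m$, $m$ and $3m$. Hence
\[
\bar p\,\|B_c\|\le\max\Bigl\{\frac{\delta}{24q^3},\ \frac1{q^3},\ \frac3{25\delta^2q^2}\Bigr\}\le\frac14,
\]
which is (a). For (b), we bound the sum for each numerator separately. For the first, use $\sum_cp_{u,c}p_{u',c}\le\bar p$ and \eqref{eq:inround}. For the other two, use $p_{u,c}p_{u',c}\le\bar p^2$, \eqref{eq:basic}, \eqref{eq:state} and $W_c^2\preceq3W_c$. The three bounds are
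\begin{align*}
\bar p\cdot16km/R&\le16\delta^2,\\
\bar p^2\sum_c\|K_ca_{u,c}\|_F^2&\le\bar p^2m\cdot km=\delta^4q^{-2},\\
\bar p^2\sum_c\|K_cW_ca_{u,c}\|_F^2&\le\bar p^2\cdot3m\sum_c\Phi_{u,c}\le75\delta^6q^{-4}.
\end{align*}
Since $q\ge100$ and $\delta q\ge10$, the sum in (b) is at most
\[
\frac1{36}+\frac1{q^2}+\frac3{25\delta^2q^2}<\frac1{32}.
\]

\medskip\noindent\emph{The side constraints.}
For $v$ in a later round, define
\[
\theta_v(u,c)=\|a_{u,c}^*a_{v,c}\|_F^2+\|a_{u,c}H_{uv}\|_F^2+\|a_{v,c}H_{vu}\|_F^2 .
\]
If the set $N_c\subseteq U$ receives color $c$, then $\Phi_{v,c}$ increases by exactly $\sum_{u\in N_c}\theta_v(u,c)$. Indeed, the three terms account respectively for the new rows of $L_c$, the new blocks $a_{u,c}^*a_{u,c}$ of $\Lambda_c$, and the new pairs in different layers.

By \eqref{eq:basic}, summing the first term over $u$ gives at most $m\|a_{v,c}\|_F^2$, and summing it over $v$ gives at most $m\|a_{u,c}\|_F^2$. Summing either of the other two terms over $c$ gives at most $m\|H_{uv}\|_F^2$. Consequently
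\[
\sum_{u,c}\theta_v(u,c)\le3km^2,\qquad\sum_{v,c}\theta_v(u,c)\le3km^2 .
\]
Since $3km^2\bar p=3\delta^2qm$, the functions $\omega_v=\theta_v/(24\delta^2qm)$ satisfy (c).

\medskip\noindent\emph{The new layers.}
Theorem~\ref{thm:lists} now colors $U$ with admissible colors. The side constraints give (P2) for the next round. Let $N_c\subseteq U$ be the set receiving color $c$, and let $J=H(N_c,S_c)$. The bound $\|B_c(N_c)\|<1$ says that
\[
\|H(N_c)\|<24\delta,\qquad\|\off(JJ^*)\|<\delta^2,\qquad\|\off(JW_cJ^*)\|<\kappa .
\]
By admissibility, the new blocks of $\Lambda_c$ have norm at most $1$, and the diagonal blocks $a_{u,c}^*W_ca_{u,c}$ of $JW_cJ^*$ have norm at most $\kappa$. Thus $\|JW_cJ^*\|\le2\kappa$. As $2\kappa R\le51\delta^4$, property (P1) persists.
\end{proof}

\begin{corollary}\label{cor:block}
Let $k\ge1$ and $0<\epsilon\le1$. Let $A$ be a zero diagonal Hermitian block contraction with $\sum_u\|A_{uv}\|_F^2\le k$ for all $v$. (This holds if all blocks have size at most $k\times k$.) Then $V$ has a partition into at most $(1+320k^{-1/12})k\epsilon^{-2}$ sets $S$ with $\|A(S)\|<\epsilon$.
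\end{corollary}
\begin{proof}
The parenthetical claim follows from $\sum_u\|A_{uv}\|_F^2=\Tr(A^2)_{vv}$. Put $\delta=k^{-1/12}$.

If $\delta>1/10$, apply Theorem~\ref{thm:lists} with $r=\lceil32k\epsilon^{-2}\rceil$, $p_{u,c}=1/r$, $B_c=A/\epsilon$ and no side constraints. Here $r\le33k\epsilon^{-2}\le(1+320\delta)k\epsilon^{-2}$.

If $\delta\le1/10$, apply Theorem~\ref{thm:rounds} with
\begin{equation}\label{eq:scale}
H=(1+32\delta)A/\epsilon,\qquad m=(1+32\delta)^2\epsilon^{-2}.
\end{equation}
Since $b=\delta k$, we may take $r=\lceil(1+2\delta)km\rceil$. Now $(1+2\delta)(1+32\delta)^2\le1+202\delta$ and $1\le\delta k\epsilon^{-2}$, so $r\le(1+203\delta)k\epsilon^{-2}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:fixed} and Corollary~\ref{cor:general}]
Regard $A=\bigoplus_jA^{(j)}$ as a block matrix indexed by $[n]$, with $k\times k$ blocks. Then $\|A(S)\|=\max_j\|A^{(j)}(S)\|$, so Corollary~\ref{cor:block} gives Theorem~\ref{thm:main}.

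For Theorem~\ref{thm:fixed}, put $M=\lfloor\epsilon^{-2}\rfloor$ and define $H,m$ by \eqref{eq:scale}. Choose $\delta\le1/10$, depending only on $\epsilon$, so that $m/(1-\delta)<M+1$. Each row of each of the $k$ summands of $H$ has squared length at most $m$. It therefore has at most $M$ entries of squared modulus greater than $1-\delta$, and so $\Delta\le kM$. For $k\ge\delta^{-8}$, Theorem~\ref{thm:rounds} gives
\[
N(k,\epsilon)\le kM+\lceil34\delta^{-2}m^2k^{3/4}\rceil .
\]
The finitely many smaller $k$ are covered by Theorem~\ref{thm:main}, after increasing $C_\epsilon$.

For Corollary~\ref{cor:general}, replace each $A^{(j)}$ by $\left(\begin{smallmatrix}0&A^{(j)}\\ A^{(j)*}&0\end{smallmatrix}\right)$, viewed as a block matrix indexed by $[n]$ with $2\times2$ blocks. The same arguments apply, with blocks of size $2k$ and $\Delta\le2kM$.
\end{proof}

\section{Concluding Remarks}

\subsection{Tightness of the bounds}\label{sec:tight}
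We prove the lower bounds in Theorem~\ref{thm:fixed} and Corollary~\ref{cor:general}. The construction modifies the Fourier and conference matrix example of \cite{RS}, so that it works for every $\epsilon$ and, in the first case, consists of Hermitian matrices. Let $k\ge4$ and $M=\lfloor\epsilon^{-2}\rfloor$. We arrange that every two indices are joined, in some matrix, by an entry of modulus at least $M^{-1/2}\ge\epsilon$. All blocks of a paving must then be singletons. In the Hermitian case this holds even for one-sided paving.

The indices are divided into groups of size $M$. Three Hermitian matrices handle all pairs within groups. Define
\[
C_1=(0),\qquad C_{2d}=\begin{pmatrix}C_d&C_d+iI\\ C_d-iI&-C_d\end{pmatrix}.
\]
By induction, $C_d$ is Hermitian with zero diagonal and unimodular off-diagonal entries, and $C_d^2=(d-1)I$. Let $d\ge2$ be the largest power of two with $d\le M+1$. Split each group into four sets of size at most $d/2$. For each of the three ways of pairing these sets, place a principal submatrix of $C_d/\sqrt{d-1}$ on the union of each pair, in every group. The three resulting block diagonal contractions have the required entries.

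For pairs in different groups, let $F$ be the $M\times M$ unitary Fourier matrix. In the Hermitian case, take $g$ groups, where $g\in\{k-3,k-2\}$ is even. Decompose the complete graph on the groups into $g-1\le k-3$ perfect matchings. Each matching gives one Hermitian contraction, with $\left(\begin{smallmatrix}0&F\\ F^*&0\end{smallmatrix}\right)$ on each matched pair of groups. Hence $N^+(k,\epsilon)\ge gM\ge(k-3)M$.

In the general case, take $2k-5$ groups and the matrices $P^j\otimes F$ for $1\le j\le k-3$, where $P$ cyclically shifts the groups. This tuple needs $(2k-5)M$ blocks.

\subsection{Vectorial paving}
For a contraction in $M_k(\mathbb C)\otimes M_n(\mathbb C)$ whose $k\times k$ diagonal blocks vanish, \cite{RS} gives a paving by $O(k^4\epsilon^{-2})$ projections of the form $I\otimes P_X$. By Corollary~\ref{cor:block}, $(1+O(k^{-1/12}))k\epsilon^{-2}$ projections suffice in the Hermitian case. Passing to the Hermitian dilation doubles this bound in general. Direct sums of the tuples above show that both leading constants are sharp.

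\subsection{What remains open}
We have not determined the lower order term, nor the best constant for a fixed small $k$. By analogy with graph coloring, it is natural to ask whether $N(k,\epsilon)\le k\lfloor\epsilon^{-2}\rfloor+1$ once $k$ is large in terms of $\epsilon$. Our proof does not give this, since it needs many admissible colors at every index, including those in the last round.

\end{document}
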